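\documentclass{amsart}
\usepackage{amssymb,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tria}{{\mathcal T}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Lis}{\mathcal{L}\mathrm{is}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}

\title[Uniform preconditioners on anisotropic triangulations]{Uniform preconditioners of linear complexity for problems of negative order on anisotropic triangulations}
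\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a multi-level preconditioner for operators of order $-2s\in(-2,0)$, such as the single layer operator, discretized by discontinuous piecewise polynomials on a polyhedral surface. The triangulation only has to be conforming and to satisfy the maximum angle condition. The condition numbers are bounded independently of aspect ratios, grading and valences. No refinement hierarchy is needed, and the cost of an application is proportional to the number of triangles. We also show that, without the angle condition, preconditioning the single layer operator on a square is at least as hard as preconditioning an arbitrary sparse least squares problem.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the preconditioning of operators of negative order on anisotropic meshes. We obtain uniformly bounded condition numbers, at linear cost, on all conforming triangulations of a polyhedral surface that satisfy the maximum angle condition.

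For such a surface $\Gamma$, with or without boundary, and for $s\in(0,1)$, let
\[
\W:=H^s(\Gamma)=[L_2(\Gamma),H^1(\Gamma)]_{s,2},\qquad \V:=\W'.
\]
Let $\V_\tria\subset\V$ be the space of discontinuous piecewise polynomials of a fixed degree on a triangulation $\tria$, and let $A_\tria\colon\V_\tria\to\V_\tria'$ be uniformly boundedly invertible. The main example, with $s=\frac12$, is the Galerkin discretization of the single layer operator on a polyhedron or a screen. We ask for a \emph{preconditioner} $G_\tria\colon\V_\tria'\to\V_\tria$ that is uniformly boundedly invertible too, and that can be applied in $\mathcal O(\#\tria)$ operations.

For \emph{shape regular} meshes much is known. Operator preconditioning \cite{SW,Hip} gives uniform condition numbers, and in the version of Stevenson and van Veneti\"e \cite{SvV1} it does so without restrictions on the grading. In \cite{SvV2}, which is our starting point, these authors reach linear cost on meshes created by newest vertex bisection. Other optimal multi-level preconditioners for such meshes are found in \cite{FHPS,Fuh}.

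However, solutions of boundary integral equations on polyhedra and screens are singular along edges, and the meshes that restore the best convergence rates contain long and thin triangles \cite{vPS}. For anisotropic meshes, Graham and McLean \cite{GM} estimated the condition numbers after diagonal scaling, and these are not uniformly bounded. Tensor product multi-level bases, as in \cite{GOS}, need a product structure. Experiments with the fractional Laplacian in \cite{GSU} show that operator preconditioning can lose its uniformity on graded meshes that are not shape regular. We are not aware of an earlier uniform preconditioner of linear complexity for the single layer operator on general anisotropic triangulations.

Theorem~\ref{thm:main} provides one. Its only hypothesis on the conforming mesh is that all angles stay away from $\pi$, the classical condition of Babu\v{s}ka and Aziz \cite{BA}. Neighbouring triangles may differ arbitrarily in size and shape, any number of them may meet in a vertex, and no coarser meshes are required. In particular, the theorem applies to graded and geometric tensor product meshes cut into triangles, and to all unstructured shape regular meshes.

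The idea is to regard a triangle as a \emph{point}. For piecewise constants this is the point of $\R^9$ that lists its three vertices. We show that the norm on $\V_\tria'$ is described by an isotropic multi-level decomposition in this larger space, of the kind used in \cite{BPX}, with weights that record the length of the triangles. The resulting norm can be evaluated, up to constants, in one sweep from fine to coarse.

Theorem~\ref{thm:hard} explains why some restriction on the mesh is to be expected. Uniform preconditioners of linear complexity for \emph{all} triangulations of a square would yield such preconditioners for all sparse least squares problems. This result is in the spirit of the reductions in \cite{KZ,DKPZ}.

The paper \cite{SvV2} is more general in other respects. It allows any dimension, the endpoint $s=1$, Dirichlet conditions in $\W$, and continuous trial spaces, none of which is treated here. We have not tried to optimize constants, and we report no numerical experiments.

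\subsection{Outline}
Sect.~\ref{sec:prec} states the main theorem, reduces it to the evaluation of a trace norm, and collects the geometric consequences of the angle condition. In Sect.~\ref{sec:ml} we define, analyze and implement the multi-level operator. Curved surfaces are discussed in Sect.~\ref{sec:manifold}, and meshes without an angle condition in Sect.~\ref{sec:hard}.

\subsection{Notation}
We write $a\lesssim b$ when $a\le Cb$ for a constant $C$ that depends only on $\Gamma$, $s$, the polynomial degree $p$, and the angle parameter $\delta$ introduced below. The relations $\gtrsim$ and $\eqsim$ have the corresponding meaning. The closed ball in $\R^3$ with centre $\xi$ and radius $r$ is $\ball(\xi,r)$. We abbreviate $\|\cdot\|_\omega:=\|\cdot\|_{L_2(\omega\cap\Gamma)}$, $\|\cdot\|:=\|\cdot\|_\Gamma$, and $t_j:=2^{-j}$. A family of operators is in $\Lis$ \emph{uniformly} when the operators and their inverses are uniformly bounded.

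\section{Preconditioning}\label{sec:prec}
Let $\Gamma\subset\R^3$ be a compact, connected, polyhedral Lipschitz surface, either closed or with a Lipschitz boundary, scaled so that $\diam\Gamma\le1$. Planar Lipschitz polygons are included. We use the following standard facts, see \cite{McL} and \cite[Ch.~3]{BL}. One has $|\Gamma\cap\ball(\xi,r)|\eqsim r^2$ for $\xi\in\Gamma$ and $r\le1$. Any $\xi,\xi'\in\Gamma$ are joined in $\Gamma$ by a polygonal path of length $\lesssim|\xi-\xi'|$. Finally,
\begin{align}
\|u\|_\W^2&\eqsim\|u\|^2+\int_\Gamma\int_\Gamma\frac{|u(\xi)-u(\xi')|^2}{|\xi-\xi'|^{2+2s}}\,d\xi\,d\xi',\label{slob}\\
\Big\|\sum_{j\ge0}u^{(j)}\Big\|_\W^2&\lesssim\sum_{j\ge0}t_j^{-2s}\big(\|u^{(j)}\|^2+t_j^2\|\nabla u^{(j)}\|^2\big).\label{Jmethod}
\end{align}

For a fixed $\delta>0$, let $\bbT$ be the family of \emph{all} conforming triangulations of $\Gamma$ by closed flat triangles whose angles are at most $\pi-\delta$. For a fixed $p\ge0$ we set
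\[
\V_\tria:=\{v\in L_2(\Gamma)\colon v|_T\in\cP_p\ (T\in\tria)\},
\]
equipped with the norm of $\V$.

A triangle $T$ has vertex set $N_T$, diameter $L_T$, and a shortest edge of length $h_T$. We call this edge its \emph{base} and the opposite vertex its \emph{apex}. The two angles at the base are the largest ones, so they lie in $[\delta/2,\pi-\delta]$. Hence $|T|\eqsim h_TL_T$, the height over the base is $\eqsim L_T$, and the smallest height is $\eqsim h_T$. We define the integer $j(T)\ge0$ by $t_{j(T)}/2<h_T\le t_{j(T)}$, and put $J:=\max_{T\in\tria}j(T)$.

\begin{theorem}\label{thm:main}
For every $\tria\in\bbT$ there is a symmetric $G_\tria\colon\V_\tria'\to\V_\tria$ with
\[
g(G_\tria g)\eqsim\|g\|^2_{\V_\tria'}\qquad(g\in\V_\tria').
\]
Thus, if $A_\tria\in\Lis(\V_\tria,\V_\tria')$ uniformly, then $G_\tria A_\tria\in\Lis(\V_\tria,\V_\tria)$ uniformly. The matrix representation of $G_\tria$ can be applied in $\mathcal O(\#\tria)$ operations, using $\mathcal O(\#\tria)$ stored numbers. These numbers are computed deterministically from the vertex coordinates in $\mathcal O((J+1)\#\tria)$ operations.
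\end{theorem}

So the number of levels enters only the set-up. For algebraically graded meshes one has $J=\mathcal O(\log\#\tria)$.

\subsection{Construction of optimal preconditioners}\label{sec:reduction}
Let $n:=p+3$, and let $d\lambda$ be the uniform probability measure on the simplex $\Delta:=\{\lambda\in[0,1]^n\colon\sum_i\lambda_i=1\}$. For a tuple $x=(x_1,\dots,x_n)\in(\R^3)^n$ we write $\lambda\cdot x:=\sum_i\lambda_ix_i$ and $|x|:=\max_i|x_i|$. By $\conv x$ and $\diam x$ we mean the convex hull and the diameter of the set of its entries.

Let $X_T$ be the set of $x\in N_T^n$ in which each vertex of $T$ occurs. Put $X:=\bigcup_{T\in\tria}X_T$, and $j(x):=j(T)$ for $x\in X_T$. We use the simplex spline functionals (see \cite{Mic})
\[
\mu_x(u):=\int_\Delta u(\lambda\cdot x)\,d\lambda\qquad(x\in X).
\]
If the vertices of $T$ occur $n_1,n_2,n_3$ times in $x$, then $\mu_x$ has as its density the Bernstein polynomial of degree $p$ on $T$ with exponents $n_1-1,n_2-1,n_3-1$, normalized to have integral one. This density is $\lesssim|T|^{-1}$, and we identify $\mu_x$ with it. Permuting the entries of $x$ does not change $\mu_x$, and the distinct $\mu_x$ form a basis for $\V_\tria$.

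For $g\in\V_\tria'$ put $f_g(x):=g(\mu_x)$. This function on $X$ is \emph{symmetric}, i.e., invariant under permutations of the entries. By the Hahn--Banach theorem,
\begin{equation}\label{trace}
\|g\|_{\V_\tria'}=\min\{\|u\|_\W\colon\mu_x(u)=f_g(x)\ (x\in X)\}.
\end{equation}
We will construct a symmetric bilinear form $B_\tria$ on $\R^X$ such that $B_\tria(f_g,f_g)$ is equivalent to the square of this minimum, and define $G_\tria$ by
\begin{equation}\label{defG}
\tilde g(G_\tria g):=B_\tria(f_g,f_{\tilde g}).
\end{equation}
In the above basis and its dual, $\bm G_\tria=\bm E^\top\bm B_\tria\bm E$, where $\bm E$ copies each coefficient to all orderings of the corresponding tuple. Theorem~\ref{thm:main} then follows from Theorem~\ref{thm:equiv} and Proposition~\ref{prop:cost} below.

We will need bubble functions. By transformation to a reference triangle, for any symmetric data $(e_x)_{x\in X_T}$ there is a $b\in\cP_n(T)$ that vanishes on $\partial T$ and satisfies
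\begin{equation}\label{bubble}
\mu_x(b)=e_x\ \ (x\in X_T),\qquad\|b\|_T^2+h_T^2\|\nabla b\|_T^2\lesssim|T|\max_{x\in X_T}e_x^2.
\end{equation}

\subsection{Consequences of the angle condition}
Let $I$ denote the continuous piecewise linear nodal interpolation on $\tria$. The first lemma says that the vertices of a triangle can be read off, approximately, from any nearby point.

\begin{lemma}\label{lem:rigid}
If $f\colon\R^3\to\R$ is $1$-Lipschitz, then $|If(\xi)-If(\xi')|\lesssim|\xi-\xi'|$ on $\Gamma$. Consequently, if $\xi\in T$, and if all barycentric coordinates of $\xi'\in T'$ are at least $\beta>0$, then $\dist(\nu,N_T)\lesssim|\xi-\xi'|/\beta$ for all $\nu\in N_{T'}$.
\end{lemma}

\begin{proof}
The derivatives of $If$ along the two edges at the largest angle of a triangle are bounded by $1$, and this angle lies in $[\pi/3,\pi-\delta]$. So $|\nabla If|\lesssim1$, and we integrate along a short path. For the second statement take $f=\dist(\cdot,N_T)$, and note that $If(\xi)=0$ and $If(\xi')\ge\beta f(\nu)$.
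\end{proof}

The second lemma rests on the fact that two thin triangles with nearly the same vertices are connected by a chain of such triangles.

\begin{lemma}\label{lem:chain}
There are constants $C_0,C_1\lesssim1$ with the following property. Let $x\in X_T$, $x'\in X_{T'}$ and $t>0$ satisfy $h_T\le t$, $L_T\ge C_1t$ and $|x-x'|\le4t$. Let $\omega$ be the union of the triangles whose vertex sets have Hausdorff distance at most $C_0t$ to $N_T$. Then for every Lipschitz function $\psi$ on $\Gamma$,
\[
\int_\Delta|\psi(\lambda\cdot x)-\psi(\lambda\cdot x')|^2\,d\lambda\lesssim\frac t{L_T}\|\nabla\psi\|_\omega^2.
\]
\end{lemma}

\begin{proof}
Let $\nu_0$ be the apex of $T$, let $\nu_1$ be another vertex, and let $\ell:=|\nu_0-\nu_1|\eqsim L_T$. The corresponding entries of $x'$ span an edge of $T'$, whose midpoint is within distance $4t$ of the midpoint of $[\nu_0,\nu_1]$. Join these midpoints by a path in $\Gamma$ of length $\lesssim t$.

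Consider $f_i:=\max(0,\ell/2-|\cdot-\nu_i|)$ for $i=0,1$, and $f:=\dist(\cdot,\{\nu_0,\nu_1\})$. At the midpoint of $[\nu_0,\nu_1]$ we have $If_0=If_1=\ell/4$ and $If=0$. By Lemma~\ref{lem:rigid}, for $C_1$ large enough,
\[
If_0\ge\ell/8,\qquad If_1\ge\ell/8,\qquad If\lesssim t\qquad\text{on the whole path.}
\]
Suppose that the path meets an edge. Since $f_0f_1=0$, one endpoint of this edge has $f_0>0$ and the other has $f_1>0$. Since $f_i\le\ell/2$, both have barycentric weight at least $\frac14$ at the meeting point. Hence $f\lesssim t$ at both endpoints. So the path meets no vertex, and for some constant $C_2\ge5$, every edge that it meets has one endpoint in each of the balls $\ball_i:=\ball(\nu_i,C_2t)$. We call edges with this property \emph{rungs}. We take $C_0:=C_2+1$, and $C_1$ so large that $\ell\ge10C_2t$.

The triangles that meet the path cover it, and two of them that share a point of the path share a rung. So there is a chain $T=T_0,\dots,T_m=T'$ in which consecutive triangles share a rung. We take a shortest one. Then the $T_i$ are distinct, and each has two rungs among its edges. For $T$ and $T'$ this follows from the hypotheses, and for the others from minimality. Thus $T_i\subset\omega$, the base of $T_i$ lies in one of the two balls, and its apex in the other. All $T_i$ lie within distance $C_2t$ of $[\nu_0,\nu_1]$, so that $\sum_i|T_i|\lesssim\ell t$ and $\sum_ih_{T_i}\lesssim t$.

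For $\sigma\in[0,1]$, let $T_i(\sigma)$ be the set of points of $T_i$ at which the barycentric coordinates of the vertices in $\ball_0$ sum to $\sigma$. This is a segment of length at most $h_{T_i}$, and $T_i(\sigma)$ meets $T_{i+1}(\sigma)$. An entry of $x$ lies in $\ball_0$ if and only if the corresponding entry of $x'$ does. So $\lambda\cdot x\in T_0(\sigma)$ and $\lambda\cdot x'\in T_m(\sigma)$ for the same $\sigma=\sum_{x_l\in\ball_0}\lambda_l$. For almost every $\sigma$ this gives
\[
|\psi(\lambda\cdot x)-\psi(\lambda\cdot x')|^2\le\Big(\sum_i\int_{T_i(\sigma)}|\nabla\psi|\Big)^2\lesssim t\sum_i\int_{T_i(\sigma)}|\nabla\psi|^2.
\]
The distribution of $\sigma$ has a bounded density. The height of $T_i$ over its base is $\eqsim\ell$, so $\int_0^1\int_{T_i(\sigma)}|\nabla\psi|^2\,d\sigma\eqsim\ell^{-1}\|\nabla\psi\|_{T_i}^2$. The result follows.
\end{proof}

\section{A form $B_\tria$ of multi-level type}\label{sec:ml}

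\subsection{Definition and analysis of $B_\tria$}
We view $X$ as a subset of $\R^{3n}$. For $j\ge0$, consider the Freudenthal triangulation \cite{Fre} of $\R^{3n}$ with vertices $t_j\mathbb Z^{3n}$. These triangulations are nested. We call the vertices \emph{nodes} of level $j$, and regard nodes of different levels as different.

The hat functions $\phi_z$ of level $j$ are non-negative, sum to one, and have Lipschitz constants $\lesssim t_j^{-1}$. At most $3n+1$ of them are positive at any point, and $\phi_z(x)>0$ implies $|x-z|\le2t_j$. Moreover,
\begin{equation}\label{refine}
\phi_z=\sum_{y\text{ of level }j+1}\phi_z(y)\phi_y.
\end{equation}
For a node $z$ of level $j$ let
\[
X_z:=\{x\in X\colon j(x)\ge j,\ \phi_z(x)>0\}.
\]
Let $Z_j$ be the set of nodes of level $j$ with $X_z\ne\emptyset$, and $Z:=\bigcup_{j=0}^JZ_j$. For $z\in Z_j$ and $y\in Z\cup X$ we set
\[
P(y,z):=\begin{cases}\phi_z(y)&\text{if }y\in Z_{j+1},\text{ or if }y\in X\text{ and }j(y)=j,\\0&\text{otherwise.}\end{cases}
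\]
If $P(y,z)>0$, then we call $y$ a \emph{child} of $z$, and $z$ a \emph{parent} of $y$. By \eqref{refine}, if $y\in Z_{j+1}$, and $z$ is a node of level $j$ with $\phi_z(y)>0$, then $X_y\subset X_z$. It follows that $\sum_zP(y,z)=1$ for $y\notin Z_0$. Also by \eqref{refine}, every $z\in Z$ has a child. It has $\lesssim1$ children in $Z$.

We define the weights
\begin{alignat*}{3}
w_z&:=t_j^{-2s}V_z,&\quad V_z&:=t_j(t_j+\diam z)&\quad&(z\in Z_j),\\
w_x&:=t_{j(x)}^{-2s}|T|&&&&(x\in X_T).
\end{alignat*}
If $z\in Z_j$ and $x\in X_z\cap X_T$, then $V_z\eqsim t_j\max(t_j,L_T)$, and $\conv z$ lies within distance $3t_j$ of a longest edge of $T$. Covering that edge by balls gives
\begin{equation}\label{area}
|\Gamma\cap S_z(5)|\lesssim V_z,\quad\text{where }S_z(r):=\{\xi\in\R^3\colon\dist(\xi,\conv z)\le rt_j\}.
\end{equation}

Given $f\in\R^X$, put $c_x:=w_x$ and $a_x:=f(x)$ for $x\in X$. For $z\in Z$, going from fine to coarse, put
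\begin{equation}\label{recursion}
C_z:=\sum_yP(y,z)c_y,\qquad c_z:=\frac{w_zC_z}{w_z+C_z},\qquad a_z:=\frac1{C_z}\sum_yP(y,z)c_ya_y.
\end{equation}
The positive numbers $c_z$ and $C_z$ do not depend on $f$, and $a_z$ is linear in $f$. We define
\begin{equation}\label{defB}
B_\tria(f,f):=\sum_{z\in Z_0}c_za_z^2+\sum_{z\in Z}\sum_yP(y,z)c_y(a_y-a_z)^2.
\end{equation}

\begin{theorem}\label{thm:equiv}
For $\tria\in\bbT$ and symmetric $f\in\R^X$,
\[
B_\tria(f,f)\eqsim\min\{\|u\|_\W^2\colon\mu_x(u)=f(x)\ (x\in X)\}.
\]
\end{theorem}

The two inequalities are proved in Sects.~\ref{sec:lower} and~\ref{sec:upper}. Both start from the following algebraic fact.

\begin{lemma}\label{lem:sandwich}
Let $f\in\R^X$.

\textup{(i)} For every $U\in\R^{Z\cup X}$ with $U=f$ on $X$,
\[
B_\tria(f,f)\le\sum_{z\in Z_0}w_zU_z^2+\sum_{y,z}P(y,z)w_y(U_y-U_z)^2.
\]

\textup{(ii)} There is a $d\in\R^{Z\cup X}$ with $\sum_yw_yd_y^2\le B_\tria(f,f)$ and
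\begin{equation}\label{decomp}
f(x)=d_x+\sum_{j=0}^{j(x)}\sum_{z\in Z_j}d_z\phi_z(x)\qquad(x\in X).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=f$ on $X$. Put $e_y:=c_ya_y^2$ for $y\in Z_0$, and $e_y:=c_y\sum_zP(y,z)(a_y-U_z)^2$ for the other $y\in Z\cup X$. Put $\rho_y:=C_y(a_y-U_y)^2$ for $y\in Z$, and $\rho_y:=0$ for $y\in X$. Since $a_z$ is the mean of the $a_y$ with weights $P(y,z)c_y$,
\begin{equation}\label{identity}
\sum_ye_y=B_\tria(f,f)+\sum_y\rho_y.
\end{equation}
Furthermore, for every $r\in\R$,
\begin{equation}\label{series}
c_y(a_y-r)^2\le w_y(U_y-r)^2+\rho_y,
\end{equation}
with equality if $y\in X$, or if $y\in Z$ and $U_y=(w_yr+C_ya_y)/(w_y+C_y)$. Bounding each $e_y$ by means of \eqref{series}, with $r=0$ or $r=U_z$, gives (i).

For (ii), we define $U$ from coarse to fine. Let $r_y:=\sum_zP(y,z)U_z$, which is zero on $Z_0$. For $y\in Z$ choose $U_y$ so that \eqref{series} is an equality for $r=r_y$. With $d_y:=U_y-r_y$, Jensen's inequality gives
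\[
w_yd_y^2+\rho_y=c_y(a_y-r_y)^2\le e_y.
\]
Summing and using \eqref{identity} proves the bound. For $1\le j\le j(x)$, \eqref{refine} shows that $\sum_{y\in Z_j}r_y\phi_y(x)=\sum_{z\in Z_{j-1}}U_z\phi_z(x)$. By induction, $r_x=\sum_{z\in Z_{j(x)}}U_z\phi_z(x)$ equals the double sum in \eqref{decomp}.
\end{proof}

\begin{remark}
The rules \eqref{recursion} are those for conductances in parallel and in series, applied to the tree of all paths from coarse to fine. Such a tree of paths is built from a refinement relation by Yang, Yuan and Zhao \cite[Sect.~3]{YYZ}, in their work on Sobolev extension from planar sets. Here the tree is never formed. Trace norms on point sets that can be evaluated in linear time go back to Fefferman, Israel and Luli \cite{FIL}.
\end{remark}

\subsection{The lower bound}\label{sec:lower}
Let $F_z$ be the average of $\phi_z$ over the permutations of the $n$ entries of its argument. We first realize $F_z$ by the moments of a function on $\Gamma$.

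\begin{lemma}\label{lem:ext}
For $z\in Z_j$ there is a $u_z\in H^1(\Gamma)$ with
\[
\mu_x(u_z)=\begin{cases}F_z(x)&\text{if }j(x)\ge j,\\0&\text{if }j(x)<j,\end{cases}\qquad\quad\|u_z\|^2+t_j^2\|\nabla u_z\|^2\lesssim V_z,
\]
and with $u_z=0$ on each $T$ for which $F_z$ vanishes on $N_T^n$.
\end{lemma}

\begin{proof}
Write $t=t_j$, $F=F_z$ and $S(r)=S_z(r)$. We use that $F$ is symmetric, that $0\le F\le1$, that its Lipschitz constant is $\lesssim t^{-1}$, and that $F(y)\ne0$ implies $\conv y\subset S(2)$.

\emph{Step 1: edges.} For $0\le m\le n$, let $\beta_m$ be the distribution of $\lambda_1+\dots+\lambda_m$. So $\beta_0$ and $\beta_n$ are the point masses at $0$ and $1$, and the densities of $\beta_1,\dots,\beta_{n-1}$ form a basis for $\cP_{n-2}$. We fix Lipschitz functions $\theta_0,\dots,\theta_n$ on $[0,1]$ with
\[
\int\theta_m\,d\beta_l=\delta_{ml},\quad\sum_m\theta_m=1,\quad\theta_m(1-\sigma)=\theta_{n-m}(\sigma),\quad\theta_0=0\text{ on }[\tfrac12,1].
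\]
To obtain them, choose $\theta_0$ supported in $[0,\frac12]$, orthogonal to $\cP_{n-2}$, and with $\theta_0(0)=1$. Let $\theta_n$ be its reflection, and take for the others the dual basis in $\sigma(1-\sigma)\cP_{n-2}$. The defect $1-\sum_m\theta_m$ is invariant under reflection and is annihilated by all $\beta_l$. We distribute it equally over $\theta_1,\dots,\theta_{n-1}$. We extend $\theta_0$ by zero to $[0,\infty)$.

For an edge $e=[\nu,\nu']$, let $y_m$ be a tuple with $m$ entries $\nu'$ and $n-m$ entries $\nu$, and let $r_e:=\max(1,|e|/t)$. At the point $(1-\sigma)\nu+\sigma\nu'$ we prescribe the value
\begin{equation}\label{edge}
u_e(\sigma):=F(y_0)\theta_0(r_e\sigma)+F(y_n)\theta_0(r_e(1-\sigma))+\sum_{m=1}^{n-1}F(y_m)\theta_m(\sigma).
\end{equation}
This does not depend on the orientation of $e$. Dilation preserves the orthogonality of $\theta_0$ to $\cP_{n-2}$, so
\begin{equation}\label{edgemoments}
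\int u_e\,d\beta_m=F(y_m)\qquad(0\le m\le n).
\end{equation}
In particular, the edge functions agree at the vertices. They are uniformly bounded and vanish outside $S(3)$. Their Lipschitz constants with respect to arc length are $\lesssim t^{-1}$. For $|e|>t$ this is clear. For $|e|\le t$ it follows from $\sum_m\theta_m=1$ and $|F(y_m)-F(y_0)|\lesssim|e|/t$.

\emph{Step 2: the boundary of a triangle.} Let $T$ have apex $\nu_0$ and base $[\nu_1,\nu_2]$, and let $h=h_T$. We claim that the function just defined on $\partial T$ has Lipschitz constant $\lesssim t^{-1}$ with respect to the \emph{Euclidean} distance. For two points on edges that meet at $\nu_1$ or $\nu_2$, this follows from the lower bound on the angles there.

For $e_i:=[\nu_0,\nu_i]$, $i=1,2$, we have
\begin{equation}\label{across}
|u_{e_1}(\sigma)-u_{e_2}(\sigma)|\lesssim\sigma h/t.
\end{equation}
Indeed, $|r_{e_1}-r_{e_2}|\le h/t$, and corresponding coefficients in \eqref{edge} differ by $\lesssim h/t$. The first terms have the same coefficient, the second terms vanish for $\sigma\le\frac12$, and $|\theta_m(\sigma)|\lesssim\sigma$ in the remaining terms.

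Now let $\xi_1\in e_1$ and $\xi_2\in e_2$ have parameters $\sigma$ and $\sigma'$, and let $\xi_2'\in e_2$ have parameter $\sigma$. As the height of $T$ over its base is $\eqsim L_T$, we have $|\xi_2-\xi_2'|\le|\sigma-\sigma'|L_T\lesssim|\xi_1-\xi_2|$. Hence also $\sigma h=|\xi_1-\xi_2'|\lesssim|\xi_1-\xi_2|$. The claim follows from \eqref{across} and Step~1.

\emph{Step 3: the interior.} If $F$ vanishes on $N_T^n$, take $u_z=0$ on $T$. Otherwise, extend the boundary values to $T$ with the same bound and the same Lipschitz constant. Multiply the extension by a $t^{-1}$-Lipschitz cut-off function that is $1$ on $S(3)$ and $0$ outside $S(4)$. The result $\tilde u$ has the prescribed boundary values, vanishes outside $S(4)$, and satisfies $|\tilde u|+t|\nabla\tilde u|\lesssim1$.

For $x\in X_T$, let $e_x$ be the required moment minus $\mu_x(\tilde u)$. We show that
\begin{equation}\label{defect}
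|e_x|\lesssim\min(1,h/t)\,\frac{|T\cap S(5)|}{|T|}.
\end{equation}
If $h>t$, then $j(x)<j$, the required moment is zero, and \eqref{defect} is immediate.

If $h\le t$, let $\Pi\colon T\to e_1$ be the projection along the base, and let $x'$ arise from $x$ by replacing $\nu_2$ by $\nu_1$. Then $\Pi(\lambda\cdot x)=\lambda\cdot x'$, so that $\mu_x(\tilde u\circ\Pi)=F(x')$ by \eqref{edgemoments}. Therefore
\[
e_x=F(x)-F(x')+\mu_x(\tilde u\circ\Pi-\tilde u).
\]
Here $|F(x)-F(x')|\lesssim h/t$, and this difference is zero unless $T\subset S(3)$. Moreover $|\tilde u\circ\Pi-\tilde u|\lesssim h/t$, and this function vanishes outside $S(5)$. This proves \eqref{defect}.

We set $u_z|_T:=\tilde u+b$, with $b$ from \eqref{bubble}. By \eqref{defect},
\[
\|u_z\|_T^2+t^2\|\nabla u_z\|_T^2\lesssim|T\cap S(5)|.
\]
The function $u_z$ is continuous on $\Gamma$, and summing over $T$ with \eqref{area} completes the proof.
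\end{proof}

\begin{proof}[Proof of `$\gtrsim$' in Theorem~\ref{thm:equiv}]
Take $d$ from Lemma~\ref{lem:sandwich}(ii), and average \eqref{decomp} over the permutations of $x$. This leaves $f$ unchanged and replaces $\phi_z$ by $F_z$. It replaces $(d_x)_{x\in X}$ by a symmetric $(\bar d_x)_{x\in X}$ with $\sum_xw_x\bar d_x^2\le\sum_xw_xd_x^2$. Let $b_T$ be the bubble \eqref{bubble} with moments $\bar d_x$, and put
\[
u^{(j)}:=\sum_{z\in Z_j}d_zu_z+\sum_{j(T)=j}b_T,\qquad u:=\sum_{j=0}^Ju^{(j)}.
\]
Then $\mu_x(u)=f(x)$ for all $x\in X$. On any triangle, at most $3^n(3n+1)$ of the functions $u_z$ with $z\in Z_j$ are non-zero. So \eqref{Jmethod}, \eqref{bubble} and Lemma~\ref{lem:ext} give $\|u\|_\W^2\lesssim\sum_yw_yd_y^2\le B_\tria(f,f)$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}
Given $u\in\W$, we will take for $U_z$ in Lemma~\ref{lem:sandwich}(i) a moment of a smoothed version of $u$. Smoothing at the scale $t_j$ would be the obvious choice. However, arbitrarily many thin triangles may crowd together near their ends, and we compensate for this by smoothing less there.

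\begin{proof}[Proof of `$\lesssim$' in Theorem~\ref{thm:equiv}]
Let $u\in\W$ and $f(x)=\mu_x(u)$.

\emph{Step 1: smoothing.} For $i\ge0$, let $\zeta$ run through a maximal $t_i$-separated subset of $\Gamma$. Let $(\vartheta_\zeta)$ be a smooth partition of unity near $\Gamma$, with $\vartheta_\zeta$ supported in $\ball(\zeta,2t_i)$ and $|\nabla\vartheta_\zeta|\lesssim t_i^{-1}$. Put $u_i:=\sum_\zeta\bar u_\zeta\vartheta_\zeta$, where $\bar u_\zeta$ is the mean of $u$ over $\Gamma\cap\ball(\zeta,t_i)$. For $\eta\in\Gamma$ let
\[
g_i(\eta)^2:=t_i^{-4}\iint_{(\Gamma\cap\ball(\eta,8t_i))^2}|u(\xi)-u(\xi')|^2\,d\xi\,d\xi'.
\]
Comparing the means involved gives, for $\xi,\eta\in\Gamma$ with $|\xi-\eta|\le t_i$,
\begin{equation}\label{pointwise}
t_i|\nabla u_i(\xi)|\lesssim g_i(\eta),\qquad|u_i(\xi)-u_{i-1}(\xi)|\lesssim g_i(\eta),
\end{equation}
the latter for $i\ge1$. Also $|u_i|\lesssim2^i\|u\|$. With
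\[
\gamma_i^2:=t_i^{-2-2s}\iint_{|\xi-\xi'|\le16t_i}|u(\xi)-u(\xi')|^2\,d\xi\,d\xi',
\]
Fubini's theorem and \eqref{slob} show that
\begin{equation}\label{gamma}
\|g_i\|+\|u-u_i\|\lesssim t_i^s\gamma_i,\qquad\sum_{i\ge0}\gamma_i^2\lesssim\|u\|_\W^2.
\end{equation}

For $k\ge0$ let $\Delta_k:=\{\lambda\in\Delta\colon4^{-k-1}<\min_l\lambda_l\le4^{-k}\}$, a set of measure $\lesssim4^{-k}$. Define
\[
\Lambda_j(x):=\sum_{k\ge0}\int_{\Delta_k}u_{j+k}(\lambda\cdot x)\,d\lambda\qquad(x\in X).
\]
The series converges, and $|\Lambda_0(x)|\lesssim\|u\|$. For $z\in Z_j$, choose $x_z\in X_z$, and put
\[
U_z:=\Lambda_j(x_z),\qquad\osc_z:=\max_{x,x'\in X_z}|\Lambda_j(x)-\Lambda_j(x')|.
\]
With $\tilde\gamma_j:=\sum_{k\ge0}2^{-ks}\gamma_{j+k}$, we claim that
\begin{align}
\sum_{z\in Z_j}w_z|\Lambda_j(x_z)-\Lambda_{j-1}(x_z)|^2&\lesssim\tilde\gamma_j^2\qquad(j\ge1),\label{vert}\\
\sum_{z\in Z_j}w_z\osc_z^2&\lesssim\tilde\gamma_j^2,\label{hor}\\
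\sum_{j(x)=j}w_x|\mu_x(u)-\Lambda_j(x)|^2&\lesssim\tilde\gamma_j^2.\label{leaf}
\end{align}
Each difference here is a sum over $k$ of integrals over $\Delta_k$. Fix $j$ and $k$, and write $t=t_j$ and $i=j+k$. Note that $t^{-s}t_i^s=2^{-ks}$. By Minkowski's inequality and \eqref{gamma}, it is enough to bound the $k$th contribution, with the factor $t^{-2s}$ removed from the weights, by a multiple of $\|g_i\|^2+\|u-u_i\|^2$.

We will use repeatedly that, given three points and a constant $C\lesssim 1$, only $\lesssim1$ nodes of level $j$ have all their entries within distance $Ct$ of these points.

\emph{Step 2: proof of \eqref{vert}.} Let $x=x_z\in X_T$ and $\rho:=4^{-k}t\le t_i$. For $\eta\in\Gamma$, let $m_z(\eta)$ be the measure of $\{\lambda\in\Delta_k\colon|\lambda\cdot x-\eta|\le\rho\}$. The barycentric coordinate of $\lambda\cdot x$ that belongs to the apex has a distribution with bounded density, and this coordinate varies by $\lesssim\rho/L_T$ on $T\cap\ball(\eta,\rho)$. Hence
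\[
m_z(\eta)\lesssim\min(4^{-k},\rho/L_T)=\frac\rho{\max(t,L_T)}\eqsim\frac{\rho t}{V_z}.
\]
By \eqref{pointwise}, $|u_i-u_{i-1}|^2(\xi)\lesssim\rho^{-2}\|g_i\|^2_{\ball(\xi,\rho)}$. With $\omega_z:=\{m_z>0\}$, the Cauchy--Schwarz inequality gives
\[
V_z\Big(\int_{\Delta_k}|u_i-u_{i-1}|(\lambda\cdot x)\,d\lambda\Big)^2\lesssim V_z4^{-k}\rho^{-2}\int_\Gamma m_zg_i^2\lesssim\|g_i\|^2_{\omega_z}.
\]
Suppose that $\omega_z$ meets $\omega_{z'}$, where $x_{z'}\in X_{T'}$. Then a point of $T$ is within distance $2\rho$ of a point of $T'$ whose barycentric coordinates exceed $4^{-k-1}$. By Lemma~\ref{lem:rigid}, all entries of $z'$ are within distance $\lesssim t$ of $N_T$. So the sets $\omega_z$ have uniformly bounded overlap, and \eqref{vert} follows.

\emph{Step 3: proof of \eqref{hor}.} For $x,x'\in X_z$ we have $|x-x'|\le4t$. Put
\[
D:=\int_{\Delta_k}|u_i(\lambda\cdot x)-u_i(\lambda\cdot x')|\,d\lambda.
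\]
It suffices to show that $V_zD^2\lesssim\|g_i\|^2_{\omega_z}$, for sets $\omega_z$ that are independent of $x,x'$ and have uniformly bounded overlap.

If $\diam z\le(C_1+4)t$, take $\omega_z:=\ball(z_1,Ct)$ with a sufficiently large constant $C$. These sets have bounded overlap. The points $\lambda\cdot x$ and $\lambda\cdot x'$ are joined by a path of length $\lesssim t$, on which $|\nabla u_i|\lesssim t_i^{-2}\|g_i\|_{\omega_z}$ by \eqref{pointwise}. So $D\lesssim4^{-k}t\,t_i^{-2}\|g_i\|_{\omega_z}=t^{-1}\|g_i\|_{\omega_z}$, while $V_z\eqsim t^2$.

Otherwise, let $\omega_z$ be the union of the triangles whose vertex sets have Hausdorff distance at most $(C_0+2)t$ to the set of entries of $z$. Each triangle occurs for $\lesssim1$ nodes $z$. If $x\in X_T$, then $L_T\ge C_1t$ and $V_z\eqsim tL_T$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:chain} and \eqref{pointwise} give
\[
V_zD^2\lesssim4^{-k}t^2\|\nabla u_i\|^2_{\omega_z}=t_i^2\|\nabla u_i\|^2_{\omega_z}\lesssim\|g_i\|^2_{\omega_z}.
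\]

\emph{Step 4: proof of \eqref{leaf}.} For $x\in X_T$ the density of $\mu_x$ is $\lesssim|T|^{-1}$. Hence $|T|\big(\int_{\Delta_k}|u-u_i|(\lambda\cdot x)\,d\lambda\big)^2\lesssim\|u-u_i\|_T^2$, and we sum over $T$.

\emph{Step 5: conclusion.} Put $U_x:=f(x)$ for $x\in X$. If $y\in Z_j$ is a child of $z$, then $x_y\in X_z$ and $w_y\eqsim w_z$, and
\[
|U_y-U_z|\le|\Lambda_j(x_y)-\Lambda_{j-1}(x_y)|+\osc_z.
\]
If $x\in X$ is a child of $z\in Z_j$, then
\[
|U_x-U_z|\le|\mu_x(u)-\Lambda_j(x)|+\osc_z.
\]
The triangles that belong to these children lie in $S_z(2)$, so their weights $w_x$ sum to $\lesssim w_z$ by \eqref{area}. Finally, $\#Z_0\lesssim1$ and $w_z\eqsim1$ on $Z_0$. Lemma~\ref{lem:sandwich}(i) and \eqref{vert}--\eqref{leaf} now give
\[
B_\tria(f,f)\lesssim\|u\|^2+\sum_j\tilde\gamma_j^2\lesssim\|u\|_\W^2,
\]
where the last step uses $s>0$, Young's convolution inequality, and \eqref{gamma}.
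\end{proof}

\subsection{Implementation of $B_\tria$}
A direct evaluation of \eqref{defB} takes $\mathcal O(\#Z+\#X)$ operations, and $\#Z$ can be of the order $J\#\tria$. The excess is due to long sequences of levels in which a small cluster of tuples stays isolated. We remove these sequences in the way that is familiar from compressed quadtrees and net-trees, cf.~\cite{HM}.

\begin{proposition}\label{prop:cost}
After a set-up of $\mathcal O((J+1)\#\tria)$ operations, the matrix $\bm B_\tria$ can be applied in $\mathcal O(\#\tria)$ operations, using $\mathcal O(\#\tria)$ stored numbers.
\end{proposition}

\begin{proof}
Note that $\#X\eqsim\#\tria$. For $0\le j\le J$, let $\mathcal G_j$ be the graph on $X$ in which two tuples are adjacent when some hat function of level $j$ is positive at both. By \eqref{refine}, $\mathcal G_{j+1}\subset\mathcal G_j$. So the connected components form nested partitions of $X$, and fewer than $2\#X$ distinct sets occur as components. For a component $K$ of $\mathcal G_j$, let $Z_j(K):=\{z\in Z_j\colon X_z\subset K\}$. These sets partition $Z_j$.

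Choose nested spanning forests $\mathcal F_J\subset\dots\subset\mathcal F_0$ of the graphs $\mathcal G_j$. Let $\ell_j(K)$ be the total length of the tree in $\mathcal F_j$ that spans $K$. An edge of $\mathcal F_i$ has length at most $4t_i$. So each edge of $\mathcal F_0$ contributes at most $8$ to the following sum:
\[
\sum_{j}\sum_K\ell_j(K)/t_j\le8\#X.
\]
Covering the tree by balls of radius $t_j$ shows that $\#Z_j(K)\le C(1+\ell_j(K)/t_j)$ for some constant $C$.

Call a pair $(j,K)$ \emph{simple} if $j<J$, $\#Z_j(K)\le2C$, $K$ is also a component of $\mathcal G_{j+1}$, and $K$ contains no $x$ with $j(x)=j$. Each of these four conditions fails for $\mathcal O(\#X)$ pairs, the second one because its failure implies $\ell_j(K)>t_j$. The non-simple pairs therefore contain $\mathcal O(\#X)$ nodes in total. At these nodes we use \eqref{recursion} and \eqref{defB} as they stand. This costs $\mathcal O(\#X)$ operations, since each node has boundedly many children in $Z$, and each $x\in X$ has boundedly many parents.

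The simple pairs form maximal runs $(j,K),\dots,(j+m-1,K)$. Each run is followed by a non-simple pair $(j+m,K)$, so there are $\mathcal O(\#X)$ runs. All children of the nodes of a run belong to the run or to $Z_{j+m}(K)$, which is a set of bounded size. Thus the values $a_z$ on $Z_j(K)$ are linear functions of those on $Z_{j+m}(K)$, and the contribution of the run to the double sum in \eqref{defB} is a quadratic form in the latter values. Both are given by matrices of bounded size, which we precompute.

We conclude that $\bm B_\tria=\bm Y^\top\bm D\bm Y$. Here $\bm D$ is block diagonal with $\mathcal O(\#X)$ blocks of bounded size, and $\bm Y$ is applied by $\mathcal O(\#X)$ elementary linear operations. Transposing these and reversing their order applies $\bm Y^\top$ at the same cost.

For the set-up, determine level by level the hat functions that are positive at each $x\in X$. A node of level $j+1$ is registered in a table of bounded size, attached to the lexicographically first node of level $j$ whose hat function is positive at it. In this way repeated nodes are recognized in constant time. The components, the numbers $c_z$ and $C_z$, and the matrices of the runs are then found in $\mathcal O(\#X)$ operations per level. The forests are not needed for this.
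\end{proof}

Together with \eqref{trace}, \eqref{defG} and Theorem~\ref{thm:equiv}, this completes the proof of Theorem~\ref{thm:main}.

\section{Manifold case}\label{sec:manifold}
Let $\chi\colon\Gamma\to\tilde\Gamma$ be a bi-Lipschitz parametrization of a curved surface, with area element $\mathcal J$, and let $\tilde\V:=H^s(\tilde\Gamma)'$. Composition with $\chi$ is an isomorphism for the spaces $L_2$ and $H^1$, and so for $H^s$. Therefore
\[
\|\tilde v\|_{\tilde\V}\eqsim\|\mathcal J\,(\tilde v\circ\chi)\|_\V,
\]
with constants that now also depend on $\chi$.

If trial functions are transported as densities, i.e., $\tilde v=(v/\mathcal J)\circ\chi^{-1}$ with $v\in\V_\tria$, then Theorem~\ref{thm:main} holds on $\tilde\Gamma$ with the \emph{same} matrix $\bm G_\tria$. For the usual lift $\tilde v=v\circ\chi^{-1}$, this remains true whenever multiplication by $\mathcal J$ and by $1/\mathcal J$ is bounded on $H^s(\Gamma)$. That is the case if $\mathcal J$ is Lipschitz, and for $s<\frac12$ also if $\mathcal J$ is Lipschitz on each face of $\Gamma$. In all these cases the preconditioner needs no quadrature.

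\section{Triangulations without an angle condition}\label{sec:hard}
Now let $\Gamma=[0,1]^2$, $s=\frac12$ and $p=0$, and let $A$ be the single layer operator. With $\hat v$ the Fourier transform of the zero extension of $v$, we have $(Av)(v)=c\int_{\R^2}|\hat v(\omega)|^2|\omega|^{-1}d\omega\eqsim\|v\|_\V^2$. We represent $v\in\V_\tria$ by the vector $\bm v$ of its integrals over the triangles, and write $\bm A_\tria$ for the corresponding Galerkin matrix. In this section the constants in $\lesssim$ and $\eqsim$ are absolute.

\begin{theorem}\label{thm:hard}
Let $\bm M\in\R^{k\times m}$ have rank $m$, and $N$ non-zero entries. There are a conforming triangulation $\tria$ of $[0,1]^2$ with $\#\tria\lesssim N$, and a matrix $\bm S$ with $\lesssim m$ non-zero entries, such that, as quadratic forms,
\[
\bm S\bm A_\tria^{-1}\bm S^\top\eqsim(\bm M^\top\bm M)^{-1}.
\]
\end{theorem}

\begin{proof}
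We may assume that $\bm M$ has no zero row. It suffices to construct $\tria$ and a surjective $\bm S$ with
\begin{equation}\label{goal}
\min\{(Av)(v)\colon\bm S\bm v=\bm y\}\eqsim|\bm M\bm y|^2\qquad(\bm y\in\R^m),
\end{equation}
because the left-hand side equals $\bm y^\top(\bm S\bm A_\tria^{-1}\bm S^\top)^{-1}\bm y$.

\emph{Step 1: encoding $\bm M$ by hat functions.} By a \emph{kink} of a continuous piecewise linear function of one variable we mean a jump of its derivative. Kinks $\kappa_1,\kappa_2,\kappa_3$ at distinct knots $\xi_1,\xi_2,\xi_3$ are those of a multiple of the hat function with these knots if and only if $\sum\kappa_l=\sum\kappa_l\xi_l=0$.

Choose distinct knots $q_1,\dots,q_k\in\R$. Let column $j$ have the non-zero entries $\alpha_1,\dots,\alpha_\ell$, in rows $i_1,\dots,i_\ell$. Starting from numbers $c_0$ and $r_0$, define
\[
c_l:=c_{l-1}-\alpha_l,\qquad c_lr_l:=c_{l-1}r_{l-1}-\alpha_lq_{i_l}\qquad(1\le l\le\ell).
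\]
Let $H_{j,l}$ be the multiple of a hat function that has the kinks $-c_{l-1},\alpha_l,c_l$ at $r_{l-1},q_{i_l},r_l$.

We choose the $q_i$ so that in no column a non-empty sum of consecutive terms $\alpha_lq_{i_l}$ vanishes, and $c_0$ so that all $c_l\ne0$. Then the $r_l$ are distinct non-constant affine functions of $r_0$. So we can choose $r_0$, column by column, such that all knots of all columns and all $q_i$ are distinct. We call the knots $r_0$ and $r_\ell$ of each column \emph{free}.

The function $\sum_{j,l}\beta_{j,l}H_{j,l}$ has the kink $c_l(\beta_{j,l}-\beta_{j,l+1})$ at the knot $r_l$, $0<l<\ell$, of column $j$. If $\beta_{j,l}=y_j$ for all $j$ and $l$, then its kink at $q_i$ is $(\bm M\bm y)_i$.

Finally, for a small $\rho>0$ we move every knot $\xi$ to $\frac12+\rho\xi\in(\frac14,\frac34)$, keeping the kinks. Then $\|H_{j,l}\|_{L_2}^2=\mathcal O(\rho^3)$. In Steps 1 and 2, the constants in $\mathcal O(\cdot)$ may depend on $\bm M$ and on the original knots, but not on $\rho$.

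\emph{Step 2: strips.} We divide the unit square into horizontal strips. Each is triangulated with its four corners as the only vertices on its boundary. There are four types.
\begin{itemize}
\item For each $H_{j,l}$ there is a \emph{hat strip} with three interior vertices. They span one of its triangles, and their abscissae are the knots of $H_{j,l}$.
\item For each $q_i$ there is an \emph{output strip} with one interior vertex, at abscissa $q_i$.
\item For each free knot there is a \emph{free strip} with one interior vertex, at that abscissa.
\item Between any two of these there is a \emph{spacer}, which consists of two triangles.
\end{itemize}
The triangulation is conforming and has $\lesssim N$ triangles.

Let $P_i$ be the \emph{profile} of $v$ in strip $i$, obtained by integrating vertically over the strip. It is a continuous piecewise linear function on $(0,1)$, with kinks only at the abscissae of the interior vertices. In a hat strip, $H_{j,l}$ occurs as a profile. In the other strips, every function of this description occurs. For fixed $\bm v$, the profiles do not change when strips are stretched vertically.

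Let $(\bm S\bm v)_j$ be the kink at $r_0$ of the profile in the strip of $H_{j,1}$, divided by $-c_0$. It depends on boundedly many entries of $\bm v$. Put $\varpi_i:=\rho^{-5/2}$ for hat strips, $\varpi_i:=1$ for output strips, and $\varpi_i:=0$ otherwise. On $\mathcal K:=\{\bm v\colon\sum_iP_i=0\}$ consider
\[
E_0(\bm v):=\sum_i\varpi_i\|P_i\|^2_{L_2(0,1)}.
\]
We claim that, for $\rho$ small enough,
\begin{equation}\label{step2}
\min\{E_0(\bm v)\colon\bm v\in\mathcal K,\ \bm S\bm v=\bm y\}\eqsim|\bm M\bm y|^2.
\end{equation}

For `$\lesssim$', take the profiles $y_jH_{j,l}$ in the hat strips, and $-(\bm M\bm y)_i\max(0,\cdot-q_i)$ in the output strips. Cancel what remains of their sum in the free strips and in a spacer. Then $E_0\le|\bm M\bm y|^2+\mathcal O(\rho^{1/2})|\bm y|^2$, and $\bm M$ is injective.

For `$\gtrsim$', let a profile $P$ in a hat strip have kinks $\kappa_l$ at $\frac12+\rho\xi_l$. Comparing its affine pieces on $(0,\frac14)$ and $(\frac34,1)$ gives
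\[
\|P\|_{L_2}^2\gtrsim\Big|\sum\kappa_l\Big|^2+\rho^2\Big|\sum\kappa_l\xi_l\Big|^2.
\]
So, up to errors $\mathcal O(\rho^{1/4}E_0^{1/2})$, the kinks in the strip of $H_{j,l}$ are those of $\beta_{j,l}H_{j,l}$ for some number $\beta_{j,l}$. Up to errors of the same order, the conditions $\bm S\bm v=\bm y$ and $\bm v\in\mathcal K$ force $\beta_{j,l}=y_j$, and force the kink in output strip $i$ to be $-(\bm M\bm y)_i$. The $L_2$-norm of an output profile is $\gtrsim$ the modulus of its kink. Hence $|\bm M\bm y|\lesssim(1+\mathcal O(\rho^{1/4}))E_0^{1/2}$. This proves \eqref{step2}, and we fix $\rho$.

\emph{Step 3: realizing the weights.} For large $\tau$, give each strip with $\varpi_i>0$ the height $e^{-\tau\varpi_i}$. The other strips share the remaining height equally. For $\bm v\in\mathcal K$ let
\[
E_1(\bm v):=\int_0^1\iint v(\xi,\eta)v(\xi,\eta')\log\frac1{|\eta-\eta'|}\,d\eta\,d\eta'\,d\xi.
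\]
Since $v(\xi,\cdot)$ has integral zero, $E_1(\bm v)$ is an absolute multiple of $\int_0^1\|v(\xi,\cdot)\|^2_{\dot H^{-1/2}(\R)}d\xi$. In this step $c,C,C'>0$ may depend on everything except $\tau$ and $\bm v$.

Rescale each thin strip vertically, and note that thin strips are separated by spacers. This shows that $E_1=\tau E_0+Q_\tau$, with a quadratic form that satisfies $|Q_\tau(\bm v)|\le C|\bm v|^2$. Testing $v$ with the cubic bubble of each triangle gives $E_1(\bm v)\ge c|\bm v|^2$, because the $\dot H^{1/2}(\R)$-seminorm is invariant under dilations.

Split $\bm v=\bm v'+\bm v''$ orthogonally in $\mathcal K$, with $\bm v'$ in the kernel of $E_0$. Then $|\bm v''|^2\le CE_0(\bm v)$ and $Q_\tau(\bm v')=E_1(\bm v')\ge c|\bm v'|^2$. Young's inequality yields $Q_\tau(\bm v)\ge-C'E_0(\bm v)$. Hence
\[
(\tau-C')E_0(\bm v)\le E_1(\bm v)\le\tau E_0(\bm v)+C|\bm v|^2.
\]
The test vectors used for \eqref{step2} can be chosen linearly in $\bm y$, and they do not depend on $\tau$. So for $\tau$ large enough, \eqref{step2} holds with $E_0$ replaced by $E_1/\tau$. We fix $\tau$.

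\emph{Step 4: realizing the constraint.} Compress all strips into $[0,1]\times[0,\eps]$, where $\eps\le\frac12$, keeping $\bm v$ fixed. Fill the rest of the square with two triangles. This defines $\tria$. For a function supported in the strips, the energy is
\[
c\int_{\R^2}\frac{|\hat v(\omega)|^2}{(\eps^2\omega_1^2+\omega_2^2)^{1/2}}\,d\omega,
\]
where $\hat v$ is the Fourier transform before the compression. As $\eps\downarrow0$, this increases to an absolute multiple of $E_1(\bm v)$ if $\bm v\in\mathcal K$, and to $\infty$ otherwise. These are increasing positive definite forms on a finite dimensional space, so their minima under the constraint $\bm S\bm v=\bm y$ converge to the minimum of the limit. For small $\eps$ they are therefore $\eqsim\tau|\bm M\bm y|^2$.

The two additional triangles do not affect this. They are shape regular, and testing with their bubbles shows that the part of $v$ on them has a norm $\lesssim\|v\|_\V$. So $(Av)(v)$ is equivalent to the sum of the energies of the two parts. Replacing $\bm S$ by $\sqrt\tau\bm S$ gives \eqref{goal}.
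\end{proof}

\begin{corollary}
Suppose that for every conforming triangulation $\tria$ of the unit square there is a symmetric positive definite $\bm G_\tria$ that can be applied in $\mathcal O(\#\tria)$ operations, and for which $\bm G_\tria\bm A_\tria$ has spectral condition number at most $K$. Then for every $\bm M$ of full column rank with $N$ non-zero entries, there is a preconditioner for $\bm M^\top\bm M$ with condition number $\lesssim K$ that can be applied in $\mathcal O(N)$ operations.
\end{corollary}

\begin{proof}
Take $\bm S\bm G_\tria\bm S^\top$, with $\tria$ and $\bm S$ from Theorem~\ref{thm:hard}.
\end{proof}

With conjugate gradients, every sparse least squares problem, however ill-conditioned, could then be solved to relative accuracy $\eps$ in the energy norm in $\mathcal O(N\log(1/\eps))$ arithmetic operations, after a set-up phase. To our knowledge nothing of this kind is known. The corollary is a reduction, and not an unconditional lower bound. Moreover, the triangulations in its proof contain extremely thin triangles, so it says nothing about methods whose cost of application grows with $J$. It concerns bounds that, like those in Theorem~\ref{thm:main}, depend on the number of triangles alone.

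\end{document}
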